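# Critical measures on Riemann surfaces via Weyl's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Groot and Kuijlaars showed that a symmetric critical measure on a real elliptic curve is supported on trajectories of a quadratic differential, provided its support avoids one real oval. We give a short local proof, valid in every genus and without symmetry. Their explicit formula for the differential then follows from Abel's theorem. In one exceptional case that formula is false as printed, and we correct it. We also give an elementary proof of their max–min theorem on the existence of critical measures.

## 1. Results

### 1.1 Setting

Let $X$ be a compact Riemann surface with a marked point $p_\infty$. Fix a smooth conformal metric of diameter at most $1$, with distance $d$ and area element $dS$. Put $L=\log(1/d)\ge0$.

Let $g$ be the Green's function of the Laplacian [La, Ch. II]:
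$$-\Delta g(\cdot,q)=2\pi\big(\delta_q-1/\operatorname{area}X\big),\qquad \int g(\cdot,q)\,dS=0 .$$
It is symmetric and smooth off the diagonal, and $g(p,q)+\log|z(p)-z(q)|$ is smooth in every chart $z$. The *bipolar Green's function* and the *Cauchy kernel* are
$$G(p,q)=g(p,q)-g(p,p_\infty)-g(q,p_\infty),\qquad C(u,q)=-2\,\partial_uG(u,q)\,du .$$
Up to an additive constant, $G$ does not depend on the metric. The differential $C(\cdot,q)$ is holomorphic except for simple poles at $q$ and $p_\infty$, with residues $1$ and $-1$.

Let $dV$ be a meromorphic differential such that $\varphi=\operatorname{Re}V$ is single-valued. Let $P$ consist of $p_\infty$ and the poles of $dV$. The energy of a probability measure is
$$E[\mu]=\iint G\,d\mu\,d\mu+\int\varphi\,d\mu .$$
Call $\mu$ *admissible* if its support $\Sigma$ avoids $P$ and $E[\mu]<\infty$. As in [BGK], an admissible measure is *critical* if
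$$\frac{d}{dt}\Big|_{t=0}E[(\Phi_t)_*\mu]=0$$
for the flow $\Phi_t$ of every $C^1$ vector field. Positive measures of mass $m\neq 1$ are covered by passing to $(\mu/m,V/m)$.

We write
$$G^\mu=\int G(\cdot,q)\,d\mu(q),\qquad \mathcal C=\int C(\cdot,q)\,d\mu(q),$$
$$U=G^\mu+\tfrac12\varphi,\qquad \eta=-2\partial U=\mathcal C-\tfrac12dV .$$

### 1.2 The main theorem

**Theorem 1.** *Let $X$ have any genus and let $\mu$ be admissible.*

**(a)** *The measure $\mu$ is critical if and only if $\eta^2$ agrees almost everywhere with a meromorphic quadratic differential $\omega$ whose poles lie in $P$.*

*If $\mu$ is critical, then the following also hold.*

**(b)** *$\Sigma$ is a finite union of analytic loops and arcs. These are maximal trajectories of $-\omega$, taken with their endpoints, which are zeros of $\omega$. On each of them $d\mu=\frac1{\pi i}\,\omega^{1/2}$ for a suitable branch of the root.*

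**(c)** *$2G^\mu+\varphi$ is constant on each connected component of $\Sigma$.*

**(d)** *Near a point of $\Sigma$ where $\omega\ne0$, the set $\Sigma$ is an analytic arc, and the two normal derivatives of $2G^\mu+\varphi$ along it are equal.*

Now let $X=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and $p_\infty=0$. Identify differentials with their coefficients in the coordinate $u$. Let $\theta$ be the odd Jacobi theta function, whose zeros are the lattice points. For $a,b\in X\setminus(\Sigma\cup\{0\})$ with $a+b\neq0$, put
$$K_{a,b}(u,v)=\frac{\theta'(0)\,\theta(u-a)\,\theta(u-b)\,\theta(v)^2\,\theta(u-v+a+b)}{\theta(u-v)\,\theta(v-a)\,\theta(v-b)\,\theta(u)^2\,\theta(a+b)},$$
$$\omega_{a,b}(u)=\frac{V'(u)^2}{4}-\int\big(C(u,q)V'(u)-K_{a,b}(u,q)V'(q)\big)\,d\mu(q).$$
The kernel $K_{a,a}(u,v)$ is the kernel $C^{(2,-1)}(u,v;a)$ of [BGK].

The *symmetric setting* of [BGK] is as follows. The surface is $w^2=z(z-x_1)(z-x_2)$ with $x_1<x_2<0$, so that $\tau\in i\mathbb R_+$. The measure $\mu$ is invariant under $u\mapsto\bar u$. Its support avoids the oval $C_1=\{\operatorname{Im}u=\frac12\operatorname{Im}\tau\}$, which lies over $[x_1,x_2]$. The two branch points on $C_1$ are the half-periods $\tau/2$ and $(1+\tau)/2$.

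**Theorem 2.** *Let $\mu$ be a critical measure on a torus.*

**(i)** *If $a,b$ as above are zeros of $\mathcal C$, possibly equal, then $\omega=\omega_{a,b}$.*

**(ii)** *In the symmetric setting such $a,b$ exist on $C_1$. One can take $a=b$ unless the zeros of $\mathcal C$ on $C_1$ are exactly the two branch points.*

**(iii)** *This exceptional case occurs. When it does, there is no $a\in C_1$ for which $\omega_{a,a}$ is defined and equals $\omega$.*

The main theorem of [BGK] is Theorem 3.13 of the arXiv version, to which all our references apply. It asserts, in the symmetric setting, that $\eta^2=\omega_{a,a}$ a.e. for some $a\in C_1$ and that (b)–(d) hold, without the finiteness in (b).

Theorems 1 and 2 give this statement in full outside the exceptional case. In the exceptional case the printed formula is false. All the conclusions then hold once the double zero of the kernel is split into two simple zeros.

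### 1.3 The existence theorem

Let $p_0\neq p_\infty$ and $A=\{p_0,p_\infty\}$. Let $\mathcal T$ be the family of finite unions of simple closed oriented contours in $X\setminus A$ such that:

- no contour is null-homotopic in $X\setminus A$;
- their sum is homologous in $X\setminus A$ to a small circle around $p_0$.

Let $\mathcal F$ be the family of compact subsets of $X\setminus A$ that are Hausdorff limits of members of $\mathcal T$. This is the family of [BGK, Definition 3.10]. Let $E(F)$ be the infimum of $E[\nu]$ over probability measures $\nu$ on $F$.

**Theorem 3** ([BGK, Theorem 3.11]). *Suppose $dV$ has only simple poles. Suppose its residue is $r_0>1$ at $p_0$, is $r_\infty>-1$ (possibly $0$) at $p_\infty$, and is negative at every other pole. Then $E$ attains its maximum over $\mathcal F$ at some $F$. This set is critical, meaning that $\frac d{dt}\big|_{0}E(\Phi_tF)=0$ for every $C^1$ vector field. Its equilibrium measure is a critical measure.*

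By Theorem 1, this equilibrium measure has properties (a)–(d) in every genus. In particular, the application to hexagon tilings in [BGK, §4.7] does not need the assumption that the support avoids $C_1$ in order to conclude that it consists of trajectories.

### 1.4 Previous work and what is new

In the plane, the structure theorem is due to Martínez-Finkelshtein and Rakhmanov [MR]. Kuijlaars and Silva [KS] treated polynomial fields and simplified part of the argument. These proofs insert the singular vector field $1/(z-\cdot)$ into the criticality condition.

The proof in [BGK] does the same with $K_{a,a}$. It needs an approximation argument from [KS] for poles on the support, a global identity for the kernel, and the local analysis of [KS, Proposition 3.8]. The global identity is where genus one and symmetry are used. Bertola [Be] later extended the kernel method to sets of minimal capacity in any genus, with fixed anchor points and no external field. His kernel comes from the Riemann–Roch theorem.

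Our proof of Theorem 1 needs none of these ingredients. We test only against smooth vector fields supported in one chart. Criticality then says that $\bar\partial(\eta^2)=0$, and Weyl's lemma gives (a). In the natural coordinate of $\omega$, the function $U$ is a concave function of one variable with slopes $\pm1$, which gives (b)–(d).

The proof of Theorem 3 in [BGK] follows [KR, Ra, Ch]. It establishes continuity of $E(F)$ using balayage, boundary estimates for Green's functions, and estimates for harmonic extensions. We replace these by one elementary inequality (Lemma 4) and dominated convergence.

Several ideas come from elsewhere.

- Writing the first variation of a Coulomb energy through the stress-energy tensor, here the Hopf differential $\eta^2$, is standard in the work of Sandier and Serfaty; see for example [Se, §4.1].
- Local structure theorems related to §2.3 appear in [BBB] and, for signed measures, in [Ro]. We do not use them.
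- Lemma 4 adapts the classical projection bound for the capacity of a continuum [Rn, §5.3].
- The two-sided comparison (11) is the one used in [KR, Ra, BGK].

What is new is the resulting short proofs, the removal of the genus, symmetry and oval hypotheses from the theorem of [BGK], and the correction in Theorem 2.

Below, $c$ denotes a constant that may change from line to line.

## 2. Proof of Theorem 1

### 2.1 The first variation

Put
$$k(p,q)=G(p,q)+\tfrac12\varphi(p)+\tfrac12\varphi(q),\qquad \eta_q=-2\partial k(\cdot,q)=C(\cdot,q)-\tfrac12dV .$$
Then $E[\mu]=\iint k\,d\mu\,d\mu$ and $\eta=\int\eta_q\,d\mu(q)$. On $X\setminus P$, the only singularity of $\eta_q$ is a simple pole at $q$ with residue $1$.

Let $h$ be a $C^1$ vector field, so that its flow in a chart is $\dot z=h(z)$. For $p\ne q$ the chain rule gives
$$k_h(p,q):=\frac d{dt}\Big|_{0}k(\Phi_tp,\Phi_tq)=-\operatorname{Re}\big[h(p)\eta_q(p)+h(q)\eta_p(q)\big].\tag{1}$$
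Near the diagonal, the bracket is $\frac{h(p)-h(q)}{p-q}$ plus a continuous function. So $k_h$ is continuous off the diagonal, and it is bounded when $p,q$ stay in a compact subset of $X\setminus P$.

A measure of finite energy has no atoms, so the diagonal is $\mu\times\mu$-null. We may therefore differentiate under the integral. As long as $\Phi_t\Sigma$ avoids $P$,
$$\frac d{dt}E[(\Phi_t)_*\mu]=D_h\big((\Phi_t)_*\mu\big),\qquad\text{where } D_h(\nu)=\iint k_h\,d\nu\,d\nu .\tag{2}$$

### 2.2 Proof of (a)

Let $h$ have compact support in a coordinate disc in $X\setminus P$, with coordinate $z=x+iy$. For $p\neq q$, the product $\eta_p\eta_q$ has simple poles at $p$ and $q$, with residues $\eta_q(p)$ and $\eta_p(q)$. Since $\partial_{\bar z}\frac1{z-p}=\pi\delta_p$,
$$\frac1\pi\int\eta_p\,\eta_q\;h_{\bar z}\,dx\,dy=-\big[h(p)\eta_q(p)+h(q)\eta_p(q)\big].\tag{3}$$
If $p$ or $q$ lies outside the disc, its term is zero and (3) still holds.

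We integrate (3) against $d\mu(p)\,d\mu(q)$. Fubini's theorem applies because $\mu$ has finite energy, $|\eta_p(u)|\le c/d(u,p)$ for $u\in\operatorname{supp}h$ and $p\in\Sigma$, and
$$\int_X\frac{dS(u)}{d(u,p)\,d(u,q)}\le c\,\big(1+L(p,q)\big).\tag{4}$$
To see (4), note that $d(u,q)\ge\max\big(d(u,p),\frac12d(p,q)\big)$ on the set where $d(u,p)\le d(u,q)$. Integrate there in polar coordinates about $p$, and treat the complement symmetrically.

Thus $\eta^2$ is locally integrable on $X\setminus P$, and (1) and (3) give
$$\boxed{\;D_h(\mu)=\frac1\pi\operatorname{Re}\int\eta^2\,h_{\bar z}\,dx\,dy .\;}\tag{5}$$

Suppose $\mu$ is critical. Applying (5) to $h$ and $ih$ shows that $\partial_{\bar z}(\eta^2)=0$ in the sense of distributions. By Weyl's lemma, $\eta^2$ agrees a.e. on $X\setminus P$ with a holomorphic quadratic differential $\omega$. Near $P$ the form $\eta$ is itself meromorphic, because $\Sigma\cap P=\emptyset$. So $\omega$ is meromorphic on $X$.

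Conversely, if such an $\omega$ exists, then (5) vanishes. A partition of unity near $\Sigma$ then gives $D_h(\mu)=0$ for every $h$.

### 2.3 The local picture, and proof of (d)

On $X\setminus P$ the function $U$ is superharmonic, with $-\Delta U=2\pi\mu$. In particular, it is at every point the limit of its averages over small discs. So if $U$ agrees a.e. on an open set with a continuous function, the two agree everywhere on that set.

Since $\mu\ne0$, the function $U$ is not constant. Hence $\omega\not\equiv0$, and its zero set $Z$ is finite.

Let $p\in\Sigma\setminus Z$. Use the coordinate $\zeta=x+iy=\int_p\omega^{1/2}$ on a small square centred at $p$. Then $\omega=d\zeta^2$, so the distributional gradient of $U$ satisfies $(U_x-iU_y)^2=1$ a.e. That is,
$$U_y=0,\qquad U_x=\pm1\qquad\text{a.e.}$$
So $U$ is a function of $x$ alone, and it is concave because it is superharmonic. Its slope can therefore change only once, from $+1$ to $-1$. Since $p\in\Sigma$, this happens at $x=0$. Hence, on the square,
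$$U=U(p)-|x|,\qquad \Sigma=\{x=0\},\qquad d\mu=\frac{dy}{\pi}=\frac{d\zeta}{\pi i}.\tag{6}$$
In this coordinate both normal derivatives of $U$ equal $-1$. This proves (d) and the formula for $d\mu$ in (b).

### 2.4 Proof of (b) and (c)

In the coordinate $\zeta$, the trajectories of $-\omega$ are the vertical lines. By (6), the part of a maximal trajectory that lies in $\Sigma$ is open in that trajectory. It is also closed. So $\Sigma\setminus Z$ is a union of maximal trajectories. By (6), their total length in the metric $|\omega|^{1/2}$ is $\pi$.

Every point of $\Sigma$ is the centre of a coordinate disc $|\xi|\le 2r$ in which $\omega=\xi^n\,d\xi^2$ for some $n\ge0$ [St, §6]. The trajectories there are level curves of $\operatorname{Re}\xi^{1+n/2}$, and each reaches $|\xi|=2r$ in at least one direction. So those that meet $|\xi|<r$ have length at least $r^{1+n/2}$. Finitely many of these smaller discs cover $\Sigma$. Hence $\Sigma$ contains only finitely many trajectories.

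Each of them has finite length, so by maximality it is a loop or ends at points of $Z$. Since $\mu(Z)=0$, their union is dense in $\Sigma$. This proves (b).

Finally, $|\nabla U|=|\omega|^{1/2}$ is locally bounded on $X\setminus P$, so $U$ is continuous there. By (6), it is constant along each trajectory in $\Sigma$. So $U$ takes finitely many values on $\Sigma$, and is constant on each component. This proves (c). ∎

## 3. Proof of Theorem 2

**(i)** For $v\in\Sigma$, the function $K_{a,b}(\cdot,v)$ is elliptic, by the quasi-periodicity of $\theta$. Its only singularities are a simple pole at $v$ with residue $1$ and at most a double pole at $0$. It vanishes at $a$ and $b$, to second order if $a=b$.

The poles at $u=q$ cancel in the integrand of $\omega_{a,b}$. So $f=\omega-\omega_{a,b}$ is holomorphic near $\Sigma$. Off $\Sigma$, expanding $\omega=(\mathcal C-V'/2)^2$ gives
$$f(u)=\mathcal C(u)^2-\int K_{a,b}(u,q)\,V'(q)\,d\mu(q).\tag{7}$$
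Thus $f$ is an elliptic function with at most a double pole at $0$ and no other pole.

If $\mathcal C(a)=\mathcal C(b)=0$, then $f$ vanishes at $a$ and $b$, doubly if $a=b$. By Abel's theorem, the zeros and the poles of a nonzero elliptic function are equal in number and have the same sum. Since $a+b\neq0$, it follows that $f\equiv0$.

**(ii)** The reflection $u\mapsto\bar u$ preserves $G$ and $\mu$, and it fixes $C_1$ pointwise. So the normal derivative of $G^\mu$ vanishes on $C_1$. The tangential derivative vanishes at a maximum and at a minimum of $G^\mu|_{C_1}$. Hence $\mathcal C=-2\partial G^\mu$ has at least two distinct zeros on $C_1$.

If some zero $a\in C_1$ has $2a\ne0$, take $b=a$. Otherwise the zeros on $C_1$ are exactly $a=\tau/2$ and $b=(1+\tau)/2$, and then $a+b=\frac12\neq0$ in $X$.

**(iii)** At a branch point $a$ the kernel $K_{a,a}$ is undefined, since $\theta(2a)=0$. At any other $a\in C_1$, formula (7) gives $f(a)=\mathcal C(a)^2$. This is nonzero in the exceptional case.

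For an example, take $V=\frac12\log z$ and $0<r<|x_2|$. Let $\mu$ be the uniform measure on $\{|z|=r\}$, which is a circle in the local coordinate $\sqrt z$. This measure is symmetric, and its support avoids $C_1$. We have
$$G^\mu=-\tfrac12\log\max(|z|,r)+\text{const},$$
since both sides have Laplacian $2\pi(\delta_{p_\infty}-\mu)$. So $\mathcal C=dz/(2z)$ for $|z|>r$, and $\mathcal C=0$ for $|z|<r$. Hence $\eta^2=dz^2/(16z^2)$ a.e., and $\mu$ is critical by Theorem 1(a). On $C_1$, the differential $dz/(2z)$ vanishes exactly at the two branch points. ∎

**Remark.** In [BGK, Proposition 7.1] the exceptional case is treated by a limit in which $a$ tends to a branch point. Reading $\omega_{a,a}$ as a limit does not repair the formula.

In the example, $\mathcal C^2=T(z)\,dz^2/w^2$ near $C_1$, where $T(z)=(z-x_1)(z-x_2)/(4z)$. An elliptic function with at most a double pole at $0$ and no other pole is affine in $z$. So (7) gives
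$$\omega-\omega_{a,a}=\big[T(z(a))+T'(z(a))\,(z-z(a))\big]\,\frac{dz^2}{w^2}.$$
As $z(a)\to x_j$, this tends to $T'(x_j)(z-x_j)\,dz^2/w^2\not\equiv0$.

This completes the proof of the main theorem. The next section is not needed for it.

## 4. Proof of Theorem 3

Let $e_j$ be the poles of $dV$ outside $A$, with residues $-s_j<0$. On $(X\setminus A)^2$ the kernel $k$ is continuous with values in $(-\infty,+\infty]$. Since $g=L+O(1)$, we have uniformly
$$k(p,q)=L(p,q)+\tfrac12\psi(p)+\tfrac12\psi(q)+O(1),\tag{8}$$
where
$$\psi=\sum_js_jL(\cdot,e_j)-r_0L(\cdot,p_0)-(2+r_\infty)L(\cdot,p_\infty).$$
The hypotheses say that $\alpha=\min(r_0,\,2+r_\infty)>1$.

### 4.1 Equilibrium measures

We recall why a compact set $F\subset X\setminus A$ with $E(F)<\infty$ carries a unique minimizer, its *equilibrium measure*. Existence follows from weak compactness and the lower semicontinuity of $E$.

Let $\mu,\nu$ be minimizers and put $\kappa=\mu-\nu$. By (4), the function $\int d(\cdot,p)^{-1}d\mu(p)$ is in $L^2$, and likewise for $\nu$. We may therefore integrate Green's identity $2\pi g(p,q)=\int\nabla g(\cdot,p)\cdot\nabla g(\cdot,q)\,dS$ against $\kappa\times\kappa$. With $g^\kappa=\int g(\cdot,p)\,d\kappa(p)$, this gives
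$$\frac1{2\pi}\int|\nabla g^\kappa|^2\,dS=\iint g\,d\kappa\,d\kappa=2E[\mu]+2E[\nu]-4E\Big[\frac{\mu+\nu}2\Big]\le0 .$$
So $g^\kappa$ is constant, and $\kappa=0$.

### 4.2 Spreading out a point mass

Let $\iota\le1$ be the injectivity radius of $X$.

**Lemma 4.** *Let $p\in F\in\mathcal F$ and $0<r<\min(\iota,d(p,A))$. There is a probability measure $\lambda$ on $F$, supported within distance $r$ of $p$, such that*
$$\int L(x,y)\,d\lambda(x)\le3-\log\max\big(r,d(p,y)\big)\qquad\text{for all }y\in X.$$

*Proof.* For each $s\in(0,r]$, the set $F$ contains a point at distance exactly $s$ from $p$. For $F\in\mathcal T$ this holds because the open ball $B(p,s)$ is a disc in $X\setminus A$, so the contour through $p$ must leave it. The property passes to Hausdorff limits by compactness.

Put mass $1/N$ at such a point for each $s=r/N,2r/N,\dots,r$. Let $\lambda$ be a weak limit of these measures along a subsequence $N\to\infty$. Under $\lambda$, the function $d(p,\cdot)$ is uniformly distributed on $[0,r]$. With $t=d(p,y)$, the triangle inequality gives
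$$\int L(x,y)\,d\lambda(x)\le\frac1r\int_0^r\log\frac1{|s-t|}\,ds .$$
The right side is always at most $1+\log(2/r)$, which suffices for $t\le2r$. For $t\ge2r$ it is at most $\log(2/t)$. ∎

### 4.3 Existence of a maximizer

Let $F\in\mathcal F$, and let $p\in F$ realize $\rho=d(F,A)$. Take $\lambda$ from Lemma 4 with $r=\iota\rho/2$. With constants independent of $F$, we have:

- $\iint L\,d\lambda\,d\lambda\le c-\log\rho$;
- $\int L(\cdot,e_j)\,d\lambda\le c$, because $\rho+d(p,e_j)\ge d(e_j,A)$;
- $d(\cdot,A)\le2\rho$ on the support of $\lambda$.

So (8) gives
$$E(F)\le E[\lambda]\le(\alpha-1)\log d(F,A)+c .\tag{9}$$

The family $\mathcal F$ is nonempty, since it contains small circles around $p_0$. By (9), $E$ is bounded above on $\mathcal F$, and a maximizing sequence $F_n$ stays a fixed distance from $A$. Passing to a subsequence, we may assume that $F_n\to F\in\mathcal F$ in the Hausdorff distance $d_H$. Let $\mu$ be the equilibrium measure of $F$.

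Choose $r_n\to0$ with $r_n>d_H(F_n,F)$. Partition $F$ into finitely many Borel pieces, each within distance $r_n$ of a single point $p'\in F_n$. For large $n$ and $p$ in such a piece, let $\lambda_p^n$ be the measure given by Lemma 4 for $(F_n,p',r_n)$. Since $d(p,y)\le2\max(r_n,d(p',y))$,
$$\int L(x,y)\,d\lambda^n_p(x)\le L(p,y)+4\qquad\text{for all }y.\tag{10}$$

Put $k_n(p,q)=\iint k\,d\lambda_p^n\,d\lambda_q^n$. Apply (10) twice to the term $L(p,q)$ of (8), and once to each term $L(\cdot,e_j)$. The remaining terms are uniformly bounded. We obtain
$$-c\le k_n\le k+c\qquad\text{on }F\times F .$$
Also $k_n\to k$ wherever $k$ is finite, because $\lambda^n_p$ is supported within $2r_n$ of $p$. The measure $\int\lambda_p^n\,d\mu(p)$ is a probability measure on $F_n$. By dominated convergence,
$$E(F_n)\le\iint k_n\,d\mu\,d\mu\longrightarrow\iint k\,d\mu\,d\mu=E(F).$$
Hence $F$ is a maximizer.

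### 4.4 The maximizer is critical

Let $h$ be a $C^1$ vector field. Cutting it off near $A$ does not change $\Phi_t|_F$ for small $t$, so assume $h=0$ near $A$. Then $\Phi_t$ is an isotopy of $X\setminus A$. Therefore $F_t=\Phi_tF$ belongs to $\mathcal F$, and $E(F_t)\le E(F)$. Let $\mu_t$ be the equilibrium measure of $F_t$, so that $\mu_0=\mu$.

We first show that the supports stay away from $P$. Compare $\mu_t$ with $(1+\varepsilon f)\mu_t$, for bounded $f$ of mean zero. This gives
$$\int k(p,q)\,d\mu_t(q)=E(F_t)\le E(F)\qquad\text{for $\mu_t$-a.e. }p .$$
Near $F\times F$ we have $k(p,q)\ge\frac12\varphi(p)-c$. So $\varphi$ is bounded above on $\operatorname{supp}\mu_t$, uniformly for small $t$. Since $\varphi\to+\infty$ at each $e_j$, these supports lie in one compact subset of $X\setminus P$. Thus the $\mu_t$ are admissible, and (2) applies with $k_h$ uniformly bounded.

The measure $\nu_t=(\Phi_{-t})_*\mu_t$ lives on $F$, and $(\Phi_t)_*\mu$ lives on $F_t$. Hence
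$$E[\mu_t]-E[\nu_t]\le E(F_t)-E(F)\le E[(\Phi_t)_*\mu]-E[\mu].\tag{11}$$
By (2), the right side is $tD_h(\mu)+o(t)$. By (2) and the mean value theorem, the left side is $tD_h((\Phi_s)_*\nu_t)$ for some $s$ with $|s|\le|t|$.

Both sides are $O(t)$, so $E[\nu_t]\to E(F)$. By lower semicontinuity and uniqueness of the minimizer, $\nu_t\to\mu$ weakly. Hence also $(\Phi_s)_*\nu_t\to\mu$ weakly. The kernel $k_h$ is bounded and is continuous off a $\mu\times\mu$-null set, so $D_h((\Phi_s)_*\nu_t)\to D_h(\mu)$. Now (11) gives
$$E(F_t)-E(F)=tD_h(\mu)+o(t).$$
The left side is at most $0$ for both signs of $t$. So $D_h(\mu)=0$, and both $F$ and $\mu$ are critical. ∎
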